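\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Two-body decay of superfluid turbulence from mutual friction in a trapped vortex gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decay of the vortex number in the dissipative point-vortex model of a trapped two-dimensional condensate, with neither noise nor a closure approximation. For a large, dilute gas of $N_0$ randomly placed vortices in a disk of radius $R$, we prove that the time needed to lose any fixed fraction of them is $mR^2/(\hbar\alpha N_0)$ up to powers of $\ln N_0$, where $\alpha$ is the mutual friction coefficient. The fraction lost at the wall tends to zero, so the decay is of second order and is due to pair annihilation. The local two-body rate defined by the half-life is asymptotically at most $8/e$ times the Langevin value $2\pi\alpha\hbar/m$. These results hold, apart from exponentially rare initial states, for all histories in which the removal of vortices does not create a large amount of energy. Without that condition, we show that the late decay is at least as fast as $\exp(-2\alpha\hbar t/mR^2)$.
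\end{abstract}

\maketitle

\section{Introduction}

Turbulence in a trapped two-dimensional (2D) superfluid relaxes by losing quantized vortices, which either leave through the boundary or annihilate in pairs. In oblate Bose-Einstein condensates, Kwon \textit{et al.}~\cite{kwon} found that the vortex number $N$ is well fitted by
\begin{equation}
\frac{dN}{dt}=-\Gamma_1N-\Gamma_2N^2. \label{rate}
\end{equation}
They attributed the second term to pair annihilation. They left open what determines $\Gamma_2$, and whether collective drift out of the trap contributes to it.

The form of the decay law has been debated since then. Simulations have been described by Eq.~(\ref{rate})~\cite{stagg} and also by terms of order $N^3$, $N^{7/2}$, or $N^4$~\cite{cidrim,groszek16,karl,baggaley,kanai}, and different laws can fit the same data equally well~\cite{groszek20}. The work closest to ours is that of Kim \textit{et al.}~\cite{kim}. They simulated 32 point vortices with the measured mutual friction coefficient $\alpha$~\cite{moon}, reproduced the experimental decay rates, and found them to be linear in $\alpha$. The analytical support for a two-body law consists of estimates for independent pairs~\cite{kim} and scaling arguments for Coulomb gases~\cite{coulomb}. Rigorous studies have treated collision times of individual charges~\cite{hudson}, the many-particle limit on a line~\cite{meurs}, and well-posedness with Brownian noise~\cite{tardy}. We know of no derivation of the two-body scaling from the deterministic many-vortex motion in 2D.

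In this paper, we derive that scaling, up to logarithms and under a condition of energy consistency, for the model of Ref.~\cite{kim}. We also show that annihilation accounts for almost all of the loss. The argument has two sides. Liouville's theorem limits how often vortices can meet. The decay cannot stall either, because nearly motionless configurations occupy very little phase space, while all others dissipate energy that is in limited supply.

Section~II defines the model and the condition on the energy. Section~III states the decay law and gives its proof, and Sec.~IV contains a summary.

\section{Model}

We consider a uniform superfluid in a disk, and measure lengths in units of its radius $R$ and times in units of $mR^2/\hbar$, where $m$ is the atomic mass. Vortex $i$ has sign $q_i=\pm1$, center $\bm r_i$, and a core of radius $\xi$ with uniform normalized profile $\eta_i$. The superfluid velocity is $\hat{\bm z}\times\bm g$, where $\bm g=-\nabla\phi$, $-\nabla^2\phi=2\pi\sum_iq_i\eta_i$, and $\phi=0$ at the wall. With $\bm g_i$ the average of $\bm g$ over core $i$, the motion is
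\begin{equation}
\dot{\bm r}_i=\hat{\bm z}\times\bm g_i+\alpha q_i\bm g_i . \label{motion}
\end{equation}
Two vortices of opposite sign are removed when their cores touch, and a single vortex is removed when its core touches the wall.

We write vectors also as complex numbers. By the mean-value property, a positive vortex at $y$ contributes to the average field on a disjoint core at $z$ the amount
\begin{equation}
\bar g=\frac1{z-y}+\frac{\bar y}{1-z\bar y}. \label{kernel}
\end{equation}
The second term is due to its image, and only this term acts on the vortex itself. The model is thus that of Ref.~\cite{kim}, except that the velocities stay finite when two cores of equal sign overlap.

The flow energy $E=(4\pi)^{-1}\int|\bm g|^2\ge0$ satisfies $\partial E/\partial\bm r_i=-q_i\bm g_i$. Between removals it is therefore converted into heat $Q$ at the rate
\begin{equation}
\dot Q=-\dot E=\alpha\sum_i|\bm g_i|^2. \label{heat}
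\end{equation}
The first term of Eq.~(\ref{motion}) is Hamiltonian and preserves phase-space volume. The second gives
\begin{align}
\sum_i\nabla_i\cdot\dot{\bm r}_i&=4\pi\alpha\sum_{i<k}q_iq_k\int\eta_i\eta_k+\sum_i\frac{2\alpha}{(1-r_i^2)^2}\nonumber\\
&\ge2\alpha N, \label{div}
\end{align}
since opposite cores never overlap. Although the motion is dissipative, it never compresses phase space.

Initially there are $N_0/2$ vortices of each sign, distributed uniformly over all arrangements with disjoint cores inside the disk. Some randomness is necessary, because there are stationary states, such as an opposite pair at $\pm(\sqrt5-2)^{1/2}$~\cite{hudson}. We take $N_0\to\infty$ with
\begin{equation}
\alpha\le1,\quad N_0\xi^2\le\alpha N_0^{-\delta},\quad \alpha^2\xi N_0\ge N_0^{\delta}, \label{regime}
\end{equation}
for some fixed $\delta>0$. At fixed $\alpha$ this covers nearly the whole range $R/\xi\ll N_0\ll(R/\xi)^2$, and $\alpha$ may also vanish as a small power of $1/N_0$. We set $L=\ln N_0$, so that $\ln(1/\xi)\le L$, and write $C$ for numerical constants. The allowed initial volume is at least $[\pi(1-\xi)^2-4\pi\xi^2N_0]^{N_0}$. Hence the initial probability density is at most $\pi^{-N_0}e^{o(N_0)}$.

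In a condensate, a disappearing vortex gives up energy to sound. The geometric removal rule does not enforce this: a removal can raise $E$ by up to $2\xi u$, where $u$ is the largest speed induced at that site by the other vortices. We call a history \textit{consistent} if
\begin{equation}
E(t)+Q(t)\le N_0L^2\quad\text{for all }t. \label{cons}
\end{equation}
This is a weak requirement. Each self-energy is at most $(L+1/4)/2$. The mean initial interaction energy is negative, because the Green function is positive and $\sum_{i\ne k}q_iq_k<0$. By Markov's inequality, $E(0)\le N_0L^2/2$ with probability at least $1-2/L$. Equation~(\ref{cons}) can then fail only if vortices are removed in flows that are, on average, of order $L^2$ times the speed of sound $c\sim1/\xi$. An incompressible model has no meaning there. We do not prove that the geometric rule rarely produces such histories, and we exclude them from our main statement.

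\section{Results}

\subsection{Decay law}

Let $t_x$ be the first time at which $N\le xN_0$, and let $W$ be the total number of vortices ever lost at the wall. In physical units, define
\begin{equation}
\Gamma_1=\Gamma_2=\frac{2\alpha\hbar}{mR^2}. \label{gammas}
\end{equation}
Our main result is the following. \textit{Fix $0<x<1$ and $\epsilon>0$. In the limit (\ref{regime}), outside a set of initial states whose probability is exponentially small in $N_0$, every consistent history obeys}
\begin{align}
h(x)-\epsilon\le\Gamma_2N_0t_x&\le L^{p(x)}, \label{main}\\
W&\le\epsilon N_0, \label{wallmain}
\end{align}
\textit{where $h(x)=e(1-x)x^{2x/(1-x)}$ and $p(x)=13x^{-12}$.}

For comparison, the two-body term of Eq.~(\ref{rate}) gives $\Gamma_2N_0t_x=(1-x)/x$. A law $\dot N\propto-N^\nu$ would give $t_x\propto N_0^{1-\nu}$, so only $\nu=2$ is compatible with Eq.~(\ref{main}) throughout the range (\ref{regime}). The linear dependence on $\alpha$ found in Ref.~\cite{kim} follows to the same accuracy. Equation~(\ref{wallmain}) shows that collective drift-out is not the source of the two-body term. The exponent $p(x)$ is very large and we do not expect it to be optimal. What is sharp is the power of $N_0$, $R$, and $\alpha$.

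Since $h(1/2)=e/8$, the local rate $\gamma_2=\pi R^2/(N_0t_{1/2})$ obeys
\begin{equation}
L^{-p(1/2)}\le\frac{\gamma_2}{2\pi\alpha\hbar/m}\le\frac8e+o(1). \label{local}
\end{equation}
The denominator corresponds to Langevin's recombination rate for oppositely charged ions~\cite{langevin}. Temperature and chemical potential enter these bounds only through $\alpha$. For the parameters of Ref.~\cite{kim}, $\Gamma_2N_0\approx31\alpha$~s$^{-1}$ and $(8/e)\Gamma_2N_0\approx90\alpha$~s$^{-1}$, while the inverse half-life reported there is $38\alpha$~s$^{-1}$. This comparison is only indicative, as 32 vortices lie outside the range (\ref{regime}).

The one-body rate controls late times. \textit{For any fixed $N_0$, $\xi$, and $\alpha>0$, and any bounded initial density, there is a constant $K$ such that}
\begin{equation}
{\rm Prob}[N(t)=n]\le Ke^{-n\Gamma_1t}\quad(n\ge1). \label{late}
\end{equation}
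This statement needs neither Eq.~(\ref{regime}) nor Eq.~(\ref{cons}).

\subsection{Collision rates}

We first bound the phase-space flux through the removal surfaces. Flux estimates of this kind underlie Langevin's rate~\cite{langevin} and the proof that conservative point vortices almost never collide~\cite{durr}. Fix the positions of the surviving vortices, with energy at most $N_0L^2$. Let $\bm g'(\bm r)$ be their field averaged over a core at $\bm r$. Then $\int|\bm g'|\le2\pi LN_0^{1/2}$ by the Cauchy-Schwarz inequality. Equation~(\ref{kernel}), smoothed over the cores, also gives
\[
|\nabla\bm g'(\bm r)|\le C\sum_k(|\bm r-\bm r_k|+\xi)^{-2},
\]
so that $\int|\nabla\bm g'|\le CN_0L$.

Add a touching pair at $\bm r_\pm=\bm y\pm\xi\hat{\bm n}$. We integrate its inward relative velocity over $\bm y$ and over the contact circle, which has length $4\pi\xi$. There are four contributions.

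(i) The direct interaction closes the pair at speed $\alpha/\xi$ and contributes at most $4\pi^2\alpha$.

(ii) Friction in the field of the survivors adds a speed of at most $\alpha(|\bm g'(\bm r_+)|+|\bm g'(\bm r_-)|)$ and contributes at most $C\alpha\xi LN_0^{1/2}$.

(iii) Advection by the survivors adds at most $|\bm g'(\bm r_+)-\bm g'(\bm r_-)|$ and contributes at most $C\xi^2N_0L$.

(iv) The images of the pair add at most $C\sum_\pm(1-r_\pm)^{-1}$ and contribute at most $C\xi L\le C\xi^2N_0L$.

By Eq.~(\ref{regime}), the total flux is at most
\begin{equation}
J_2=4\pi^2\alpha[1+o(1)]. \label{J2}
\end{equation}

For a vortex added on the circle $r=1-\xi$, the outward speed is at most $\alpha/\xi+2|\bm g'|$. Any disk of radius $\xi$ contains an arc of this circle of length at most $2\pi\xi$. Thus $\oint|\bm g'|^2\le(2/\xi)\int|\bm g|^2$, with $\bm g$ the field of the survivors, and the wall flux is at most
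\begin{equation}
J_1=C\left(\alpha/\xi+L\sqrt{N_0/\xi}\right). \label{J1}
\end{equation}

Now prescribe an ordered list of $j$ pairs and $w$ single vortices, and let $n=N_0-2j-w$. Consider consistent histories in which these are the only removals up to time $t$, they occur in $dt_1,\ldots,dt_{j+w}$, and the survivors at time $t$ lie in a set $B$. Their probability is at most
\begin{equation}
e^{o(N_0)}\Big(\frac{J_2}{\pi^2}\Big)^{j}\Big(\frac{J_1}{\pi}\Big)^{w}P_n(B)\,dt_1\cdots dt_{j+w}, \label{liouville}
\end{equation}
where $P_n$ is the distribution of $n$ independent uniform points in the disk.

To see this, follow the joint density of the past removal times and the present positions. By Eq.~(\ref{div}), its supremum does not increase between removals. At a removal, the new density is the old one integrated against the outgoing flux over the coordinates of the removed vortices. The supremum is therefore multiplied by at most $J_2$ or $J_1$. Simultaneous removals carry no flux. Starting from the initial bound and integrating over $B$ gives Eq.~(\ref{liouville}). If only the first $j+w$ removals are prescribed, the same bound holds with $P_n(B)=1$.

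There are at most $(N_0/2)^2$ choices for a pair and $N_0$ for a single vortex. We accordingly define
\begin{align}
\lambda_2&=\frac{N_0^2J_2}{4\pi^2}=\alpha N_0^2[1+o(1)],\nonumber\\
\lambda_1&=\frac{N_0J_1}{\pi}\le\alpha N_0^{2-\delta/3}, \label{lambda}
\end{align}
where the inequality follows from Eq.~(\ref{regime}). After summing over lists and integrating over times, an interval of length $\Delta$ containing $j$ annihilations and $w$ wall losses carries a weight of at most
\begin{equation}
\frac{(\lambda_2\Delta)^j}{j!}\,\frac{(\lambda_1\Delta)^w}{w!}. \label{weight}
\end{equation}
The weights of successive intervals multiply. No statistical independence of the vortices has been assumed after $t=0$.

\subsection{Slow configurations}

We next show that it is very unlikely for all vortices to move slowly at once. Fix $s\ge10$ and $x>0$. For large $N_0$, any $xN_0\le n\le N_0$, and any choice of signs, we claim that the set $B_s$ of allowed configurations with $\sum_i|\bm g_i|^2\le L^{-s}n^2$ satisfies
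\begin{equation}
P_n(B_s)\le L^{-sn/20}. \label{small}
\end{equation}
The idea is to find about $n/12$ vortices whose velocities respond independently to the positions of as many others.

\subsubsection{Selection of vortices}

Set $\Lambda=L^{s/8}$ and $b=1/(\Lambda\sqrt n)$, so that $b\ge2\xi$ for large $N_0$. Discard a vortex if it has $r_i>1-\Lambda^{-2}$, or if it lies within $b$ of a vortex with a smaller label. Given the earlier positions, this has probability at most $3\Lambda^{-2}$. The probability of discarding $n/4$ or more vortices is thus at most
\begin{equation}
2^n(3\Lambda^{-2})^{n/4}=e^{O(n)}L^{-sn/16}. \label{discard}
\end{equation}

Otherwise at least $3n/8$ vortices of one sign remain, with mutual distances at least $b$. Cover the disk by $\lfloor\sqrt n/4\rfloor^2$ equal squares, each of diameter at most $12/\sqrt n$. Within each square, group these vortices into triples. At most $n/8$ are left over, so we obtain $M=\lfloor n/12\rfloor$ triples.

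In each triple, call one vortex a probe and the other two sources. Denote the probes by $z_1,\ldots,z_M$ and the sources by $y_1,\ldots,y_{2M}$. Let $D$ be the $2M\times2M$ determinant with rows $(z_i-y_k)^{-1}$ and $(z_i-y_k)^{-2}$. Letting the variables of Cauchy's determinant coalesce in pairs gives
\begin{equation}
|D|=\frac{\prod_{i<i'}|z_i-z_{i'}|^4\prod_{k<k'}|y_k-y_{k'}|}{\prod_{i,k}|z_i-y_k|^2}. \label{cauchy}
\end{equation}
Thus $\ln|D|$ is the sum of $\sigma\sigma'\ln(\text{distance})$ over all pairs of selected vortices, with $\sigma=2$ for a probe and $\sigma=-1$ for a source.

Choose the probe of each triple independently at random. Then $\sigma$ has mean zero, so all terms linking different triples average to zero. For each of the three pairs within a triple, $\sigma\sigma'$ has mean $-1$. Some choice of probes therefore has
\begin{equation}
|D|\ge(\sqrt n/12)^{3M}. \label{Dlow}
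\end{equation}

The Laplace expansion writes $D$ as a sum of at most $4^M$ products of two $M\times M$ minors, one from each kind of row. Since the points are $b$-separated,
\[
\sum_k|z_i-y_k|^{-2}\le CL/b^2.
\]
Hadamard's inequality then bounds each minor of the first kind by $(C\Lambda^2nL)^{M/2}$. Consequently there is a set of $M$ sources for which
\begin{equation}
\Big|\det\frac1{(z_i-y_k)^2}\Big|\ge\Big(\frac{n}{C\Lambda\sqrt L}\Big)^M. \label{minor}
\end{equation}
The labels of the probes and of these $M$ sources can be chosen in at most $3^n$ ways.

\subsubsection{Phase-space volume}

Fix these labels and the positions of all vortices other than the $M$ sources. We bound the volume of source positions for which the selection conditions and Eq.~(\ref{minor}) hold and the configuration belongs to $B_s$. If $q$ is the sign of the sources, Eq.~(\ref{kernel}) gives the field at probe $i$ as
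\begin{equation}
q\bar g_i=F_i(y)+\sum_{l\ge1}z_i^{\,l-1}\mu_l+c_i, \label{split}
\end{equation}
where $F_i=\sum_k(z_i-y_k)^{-1}$, $\mu_l=\sum_k\bar y_k^{\,l}$, and $c_i$ does not depend on the sources.

The image series has few effective terms. Since $|z_i|\le1-\Lambda^{-2}$, truncating it at $l_0=\lceil3\Lambda^2L\rceil$ causes an error of at most $1/n$. Rounding the real and imaginary parts of $\mu_1,\ldots,\mu_{l_0}$ to multiples of $n^{-2}$ causes a further error of at most $1/n$. There are at most $(2n^3+1)^{2l_0}=e^{o(n)}$ possible roundings. For each of them, membership of $B_s$ confines $F(y)$ to a fixed ball in $\mathbb C^M$ of radius $\rho=2L^{-s/2}n$. This ball has volume $\pi^M\rho^{2M}/M!$.

The map $F$ is holomorphic, and its real Jacobian is the square of the left side of Eq.~(\ref{minor}). Each value of $F$ has at most $M!$ preimages with nonzero Jacobian. To prove this, we encode the sources in a polynomial, as in the classical theory of vortex equilibria~\cite{aref}. With $\Pi(z)=\prod_k(z-y_k)$, prescribing $F$ amounts to
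\begin{equation}
\Pi'(z_i)=F_i\,\Pi(z_i),\qquad i=1,\ldots,M. \label{linear}
\end{equation}
These equations are linear in the coefficients of $\Pi$, so their monic solutions form an affine space. A preimage with nonzero Jacobian has distinct $y_k$ and is isolated. The affine space must then be a single point, which determines the $y_k$ up to order.

Changing variables from $y$ to $F$, we find that the source positions have probability at most
\begin{equation}
e^{o(n)}\Big(\frac{C\rho^2\Lambda^2L}{n^2}\Big)^M=e^{O(n)}L^{-(s/16-1/12)n}. \label{volume}
\end{equation}
We multiply by $3^n$ and add Eq.~(\ref{discard}). For $s\ge10$ we have $s/16-1/12\ge s/20+1/24$, and $L^{-n/24}$ absorbs the factor $e^{O(n)}$. This proves Eq.~(\ref{small}).

\subsection{Decay times}

In the first three parts below, all probabilities refer to consistent histories, and $\Gamma_2=2\alpha$ in our units.

\subsubsection{Loss at the wall}

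Let $T=L^p/(\Gamma_2N_0)$ with $p\ge0$ fixed. Equation~(\ref{lambda}) gives $\lambda_2T\le N_0L^p$ and $\lambda_1T\le N_0^{1-\delta/3}L^p$. By Eq.~(\ref{weight}), the probability of at least $w=\lceil\epsilon N_0\rceil$ wall losses before $T$ is at most
\begin{align}
&e^{o(N_0)}\frac{(\lambda_1T)^w}{w!}\sum_{j\le N_0/2}\frac{(\lambda_2T)^j}{j!}\nonumber\\
&\qquad\le e^{2N_0}L^{pN_0/2}N_0^{-\delta w/4}. \label{wall}
\end{align}
For every fixed $\epsilon>0$, this vanishes faster than exponentially in $N_0$.

\subsubsection{Shortest decay time}

We may assume $h(x)>\epsilon$. Let $\Gamma_2N_0T=h(x)-\epsilon$, and choose $x'>x$ so close to $x$ that $h(x')>h(x)-\epsilon$. By Eq.~(\ref{wall}), we may also assume that fewer than $(x'-x)N_0$ vortices reach the wall before $T$. Then $t_x\le T$ requires at least $j=\lceil(1-x')n_0\rceil$ annihilations, where $n_0=N_0/2$.

The first $j$ pairs can be listed in at most $[n_0!/(n_0-j)!]^2$ ways. The wall losses among them contribute a factor of at most $e^{\lambda_1T}=e^{o(N_0)}$. Equation~(\ref{liouville}) and Stirling's formula bound the probability by
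\begin{align}
&e^{o(N_0)}\Big[\frac{n_0!}{(n_0-j)!}\Big]^2\frac{(4\alpha T)^j}{j!}\nonumber\\
&\qquad=e^{o(N_0)}\Big[\frac{\Gamma_2N_0T}{h(x')}\Big]^j.
\end{align}
This is exponentially small, which proves the first inequality in Eq.~(\ref{main}).

\subsubsection{Longest decay time}

We divide the decay into stages. Fix an integer $I$ such that $\theta=(1-x)/I\le1/[2p(x)]$. For $1\le i\le I$, set
\[
x_i=1-i\theta,\quad p_i=p(x_i),\quad T_i=\frac{L^{p_i}}{\Gamma_2N_0},
\]
and let $x_0=1$ and $T_0=p_0=0$. If $t_x>T_I$, there is a first stage $i$ with $N(T_i)>x_iN_0$. Call this event $A_i$.

On $A_i$, Eqs.~(\ref{heat}) and (\ref{cons}) imply that, for at least half of the times $t\in[0,T_i]$,
\begin{equation}
\sum_k|\bm g_k|^2\le\frac{2N_0L^2}{\alpha T_i}\le L^{3-p_i}N(t)^2.
\end{equation}
At such times the configuration lies in $B_s$ with $s=p_i-3\ge10$. Averaging over $t$ gives
\begin{equation}
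{\rm Prob}(A_i)\le2\sup_{t\le T_i}{\rm Prob}(A_i\text{ and }B_s\text{ at }t). \label{average}
\end{equation}

Fix $t$, and let $j_l$ be the number of annihilations in $(T_{l-1},T_l]$ that occur before $t$. All stages before $i$ were completed on time, and $N(t)>x_iN_0$. Hence
\[
2(j_l+\cdots+j_i)\le(i-l+1)\theta N_0.
\]
Multiplying by $p_l-p_{l-1}>0$ and summing over $l$, we obtain
\begin{align}
\sum_{l\le i}p_lj_l&\le\frac{\theta N_0}2\sum_{l\le i}p_l\le\frac{N_0}2\Big[\int_{x_i}^1p(y)\,dy+\theta p_i\Big]\nonumber\\
&\le N_0\Big[\frac{13}{22}(x_i^{-11}-1)+\frac14\Big]. \label{cost}
\end{align}

In Eq.~(\ref{weight}), the annihilations of stage $l$ have weight at most $L^{p_lj_l}N_0^{j_l}/j_l!$. The sums of $N_0^{j_l}/j_l!$ over all $j_l$ give at most $e^{IN_0}$, and the wall losses give $e^{o(N_0)}$. By Eq.~(\ref{small}), the condition at time $t$ supplies a factor of at most $L^{-(p_i-3)x_iN_0/20}$. The total exponent of $L$, divided by $N_0$, is therefore at most
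\begin{equation}
\frac{13}{22}(x_i^{-11}-1)+\frac14-\frac{13}{20}x_i^{-11}+\frac3{20}\le-\frac14 .
\end{equation}
It follows that ${\rm Prob}(A_i)\le e^{O(N_0)}L^{-N_0/4}$. Summing over the $I$ stages proves the second inequality in Eq.~(\ref{main}).

Equation~(\ref{wallmain}) now follows. Take $\epsilon<1$ and apply the inequality just proved with $x=\epsilon/2$. At most $\epsilon N_0/2$ vortices remain at time $L^{p(\epsilon/2)}/(\Gamma_2N_0)$. By Eq.~(\ref{wall}), fewer than $\epsilon N_0/2$ have reached the wall before then.

\subsubsection{Late times}

For fixed $N_0$ and $\xi$ the velocities are bounded, so the fluxes $J_1$ and $J_2$ are finite for all histories. Retaining the right side of Eq.~(\ref{div}) multiplies the bound (\ref{liouville}) by $\exp(-2\alpha\int_0^tN\,dt')$. If $n$ vortices survive and the last removal occurs at $t_*$, this factor is at most $e^{-2\alpha nt}e^{-2\alpha t_*}$. Its integral over the ordered removal times is at most a constant times $e^{-2\alpha nt}$. There are finitely many lists, and Eq.~(\ref{late}) follows.

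The rate $\Gamma_1$ cannot be increased in general. For a single vortex, Eq.~(\ref{motion}) gives $d(\ln r^2-r^2)/dt=2\alpha$. Its survival probability from a uniform start is therefore asymptotically proportional to $e^{-\Gamma_1t}$.

\section{Summary}

We have derived the two-body scaling of the vortex decay from the deterministic motion of a large vortex gas with mutual friction. For energetically consistent histories, the decay time is $mR^2/(\hbar\alpha N_0)$ up to logarithms, the rate defined by the half-life is asymptotically at most $8/e$ times the Langevin rate, and nearly all vortices disappear in pairs. These results give a dynamical basis to the interpretation proposed in Ref.~\cite{kwon}. They do not fix the exact shape of the decay curve. Nor do they yield the measured $T^2/\mu$ dependence on temperature and chemical potential, since $\alpha$ is an input of the model. It would be useful to remove the logarithms and the condition (\ref{cons}), and to extend the analysis to a harmonic trap, where the density gradient drives an additional vortex drift.

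\end{document}
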